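\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rb}{\overline{\mathcal{R}}}

\begin{document}

\title{Spectrum of Primordial Gravitational Waves in Modified Gravities Beyond the WKB Approach: Sharp Bounds for Luminal Einstein-Gauss-Bonnet Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of modified gravity on the primordial gravitational wave spectrum is usually described by a WKB factor $e^{-2\mathcal{D}}$, which is built from the friction parameter $a_M$ and is valid only inside the horizon. In this work we follow the modes from the Bunch-Davies vacuum to the present, with no WKB or slow-roll approximation. We express the ratio of the spectrum to the general relativistic one on the same background, geometrically averaged over a band about two e-folds wide, as a single integral of $a_M$ with explicit upper and lower error bounds. For Einstein-Gauss-Bonnet gravity with gravitational waves at the speed of light this integral vanishes identically, although the WKB factor can be arbitrarily large. We then determine the exact range of the averaged ratio in this theory, well below the frequency at which inflation ends, for every history of inflation followed by deceleration with $-1\le w\le1$. For a negative coupling of any strength it lies between $1$ and $2$, and between $1$ and $16/\pi^2$ if $w\le1/3$. These constants are optimal. For a positive ghost-free coupling it tends to $1$.
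\end{abstract}

\maketitle

\section*{Introduction}

Little is known about the Universe between the inflationary era and nucleosynthesis. Primordial gravitational waves \cite{Grishchuk} cross this period almost without interacting, so their energy spectrum records both inflation and the eras that follow \cite{Boyle}. Interferometers such as LISA and DECIGO will probe modes that re-entered the horizon during this period. The signal of standard inflation in general relativity (GR) is weak at their frequencies, and it is therefore important to know how much a modified gravity can enhance it.

The standard tool is the WKB solution of Ref.~\cite{Nishizawa}. Odintsov, Oikonomou and Myrzakulov \cite{OOM} use it to write the spectrum as the product of a power-law primordial spectrum, the GR transfer function and a factor $e^{-2\mathcal D}$. They give the parameter $a_M$ that determines $\mathcal D$ for $f(R,\phi)$ gravity and for its Chern-Simons and Gauss-Bonnet extensions. It is known that $\mathcal D$ depends only on the end values of the effective Planck mass \cite{Amendola}. The failure of the WKB solution near and outside the horizon was studied numerically in Ref.~\cite{He}, for waves produced in the radiation era. Einstein-Gauss-Bonnet (EGB) theories with tensor speed $c_T=1$ \cite{OO,OOF} are a prominent application, and Ref.~\cite{Oik} finds for them a blue spectrum within reach of future experiments. These works do not bound the error made at horizon crossing.

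In this paper we obtain such a bound, Eq.~(\ref{general}), for every theory whose $a_M$ does not depend on the wavenumber. For luminal EGB gravity we go further and find the optimal bounds on the total modified gravity effect, Eq.~(\ref{main}). The amplification gained at re-entry is cancelled, up to a factor of at most two, by a suppression at horizon exit. To our knowledge the error bound, the cancellation and the sharp constants are new.

Three tools are borrowed. The analyticity of the Bogoliubov coefficient is classical in one-dimensional scattering \cite{SW,Denisov}, and the related trace identities were recently applied to gravitons in GR \cite{Ageeva}. Transfer matrix bounds on Bogoliubov coefficients appear in Ref.~\cite{Visser}. Comparison of Riccati equations is a familiar way to bound ratios of Bessel functions \cite{Segura}.

The paper is arranged as follows. Section I derives an exact formula for the averaged spectrum and the general error bound. Section II applies it to specific theories and proves the EGB bounds. Section III contains the conclusions.

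\section{The Energy Spectrum of Primordial Gravitational Waves and an Exact Measure of Modified Gravity Effects}

We set $M_p=1$ and $a=1$ today. A prime denotes $d/d\tau$, with $\tau$ the conformal time, and $\HH=a'/a$, $dN=\HH d\tau$. Neglecting anisotropic stress, each polarization in a flat background obeys \cite{HN,OOM}
\begin{equation}\label{mode}
h''+(2+a_M)\HH h'+k^2h=0,\qquad a_M=\frac{\dot Q_t}{Q_tH},
\end{equation}
where $Q_t>0$ is the effective squared Planck mass. The WKB factor is
\begin{equation}\label{wkb}
e^{-2\mathcal D}=\exp\Big(-\int_0^z\frac{a_M\,dz'}{1+z'}\Big)=\frac{Q_t(z)}{Q_t(0)} .
\end{equation}
As in Ref.~\cite{OOM}, ``GR'' means Eq.~(\ref{mode}) with $a_M=0$ and the same $a(\tau)$.

The background satisfies $\HH'=(1-\epsilon)\HH^2$, with $\epsilon=-\dot H/H^2$. We assume that $\HH>0$ is square integrable on the whole $\tau$ axis and tends to zero at both ends, so that every mode starts and ends inside the horizon. This idealization omits the present acceleration, which begins when the modes of interest are deep inside the horizon. We also assume that $\epsilon$ and $a_M$ are bounded, and that $Q_t$ has positive limits at both ends, the future one being $1$. Both $\epsilon$ and $a_M$ may jump or oscillate arbitrarily fast.

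Define $\alpha$ and $\beta$ by $\sqrt{2ka^2Q_t}\,(h,\,ih'/k)=(\alpha+\beta,\,\alpha-\beta)e^{-ik\tau}$. Then Eq.~(\ref{mode}) is equivalent to
\begin{equation}\label{ab}
\alpha'=q\beta,\qquad \beta'=q\alpha+2ik\beta,\qquad q=\tfrac12(\ln a^2Q_t)'=\HH\big(1+\tfrac12a_M\big).
\end{equation}
The Bunch-Davies vacuum is $(\alpha,\beta)=(1,0)$ in the far past. The final graviton number is $n_k=|\beta|^2=|\alpha|^2-1$, and $\Omega_{\rm gw}=k^4n_k/(3\pi^2H_0^2)$. We measure the effect of modified gravity by
\begin{equation}\label{avg}
\mathcal R(k)=\frac{1+n_k}{1+n_k^{\rm GR}},\qquad
\ln\Rb(\kappa)=\langle\ln\mathcal R\rangle,\qquad
\langle f\rangle=\frac{2\kappa}{\pi}\int_0^\infty\frac{f(k)\,dk}{k^2+\kappa^2}.
\end{equation}
Here $\kappa>0$ is the central wavenumber of the band. For modes that spent a long time outside the horizon $n_k\gg1$, and $\mathcal R$ is $\Omega_{\rm gw}/\Omega_{\rm gw}^{\rm GR}$. The window in $\ln k$ is $1/[\pi\cosh\ln(k/\kappa)]$, with half of its weight in $|\ln(k/\kappa)|<0.89$. If $\mathcal R$ is a power law, then $\Rb(\kappa)=\mathcal R(\kappa)$.

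The average can be computed exactly. Suppose first that $q$ has compact support. The final value of $\alpha$ is then entire in $k$, and $|\alpha|$ is even for real $k$. For ${\rm Im}\,k\ge0$, Eq.~(\ref{ab}) gives
\[
(|\alpha|^2-|\beta|^2)'=4\,{\rm Im}\,k\,|\beta|^2\ge0,\qquad (|\alpha|+|\beta|)'\le|q|(|\alpha|+|\beta|).
\]
Hence $0\le\ln|\alpha|\le\int|q|d\tau$. So $\ln|\alpha|$ is a bounded harmonic function in the upper half plane, and Poisson's formula gives $\langle\ln|\alpha|\rangle=\ln\alpha(i\kappa)$. At $k=i\kappa$ put $\beta/\alpha=\tanh(\theta/2)$. Then
\begin{equation}\label{riccati}
\theta'=2q-2\kappa\sinh\theta,\qquad\theta(-\infty)=0,
\end{equation}
and we obtain
\begin{equation}\label{L}
\tfrac12\langle\ln(1+n_k)\rangle=L\equiv\int q\tanh\frac\theta2\,d\tau=\kappa\int(\cosh\theta-1)\,d\tau .
\end{equation}
The last two integrands differ by $(\ln\cosh\frac\theta2)'$.

Equation (\ref{L}) extends to our square integrable $q$. For two functions $q_1,q_2$, Eq.~(\ref{riccati}) gives $|\theta_1-\theta_2|'\le2|q_1-q_2|-2\kappa|\theta_1-\theta_2|$, so $\|\theta_1-\theta_2\|_2\le\|q_1-q_2\|_2/\kappa$. Thus $L$ is continuous in the $L^2$ norm, and $L\le\|q\|_2^2/2\kappa$. Now write $n_k=\sinh^2r_k$, so that $e^{r_k}$ is the norm of the transfer matrix. Truncate $q$ to a long interval. Enlarging the interval changes $r_k$ by at most the sum of the values of $r_k$ for the two added pieces. For each piece, Jensen's inequality gives $\ln\cosh\langle r_k\rangle\le L$, which tends to zero. Hence $r_k$ converges in the mean. This defines $n_k$ in the limit and proves Eq.~(\ref{L}). With $L_0$ the GR value, we have
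\begin{equation}
\ln\Rb=2(L-L_0).
\end{equation}

We shall also need the linear form of the problem. At $k=i\kappa$ the vector $\Psi=(\alpha+\beta,\alpha-\beta)$ obeys
\begin{equation}\label{lin}
\Psi'=\mathsf M\Psi,\qquad \mathsf M=\begin{pmatrix}q-\kappa&\kappa\\ \kappa&-q-\kappa\end{pmatrix},
\end{equation}
and runs from $(1,1)$ to $e^L(1,1)$. Let $\Xi$ solve $-\Xi'=\mathsf M\Xi$ with $\Xi(+\infty)=(1,1)$. Then $\Xi\cdot\Psi=2e^L$ at all times. The ratios $y=\Psi_2/\Psi_1$ and $\tilde y=\Xi_2/\Xi_1$ are positive and satisfy
\begin{equation}\label{y}
y'=\kappa(1-y^2)-2qy,\qquad-\tilde y'=\kappa(1-\tilde y^2)-2q\tilde y .
\end{equation}

\subsection{The Modified Gravity Effect on the Energy Spectrum Beyond the WKB Approach}

Introduce
\begin{equation}
\lambda=\sqrt{\HH^2+\kappa^2},\qquad m=\frac\HH\lambda=\tanh u,\qquad\nu=\frac\kappa\lambda,\qquad m'=\frac{\nu^2\HH'}{\lambda}.
\end{equation}
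The function $m$ rises from $0$ inside the horizon to $1$ outside it. Multiply $q=\theta'/2+\kappa\sinh\theta$ by $m$ and integrate by parts. With $\chi=\theta-u$ we have $\cosh\theta-m\sinh\theta=\nu\cosh\chi$, and also $\int u\,dm=0$. Equation (\ref{L}) therefore becomes
\begin{equation}\label{identity}
L=\int(qm+\kappa\nu-\kappa)\,d\tau+\int\Big[\kappa\nu(\cosh\chi-1)+\tfrac12m'\chi\Big]d\tau .
\end{equation}
Since $\cosh\chi-1\ge\chi^2/2$, the second integral is at least $-\int m'^2d\tau/(8\kappa\nu)=-\mathcal S/2$, where
\begin{equation}
\mathcal S=\frac14\int|1-\epsilon|\,m^2\,|dm| .
\end{equation}
On the other hand, $(\ln|\Psi|)'$ is at most the largest eigenvalue $\sqrt{q^2+\kappa^2}-\kappa$ of $\mathsf M$. So the second integral is at most $\mathcal T/2$, where
\begin{equation}
\mathcal T=2\int\big(\sqrt{q^2+\kappa^2}-qm-\kappa\nu\big)d\tau
=\frac12\int\frac{a_M^2\,\nu^2\HH^2\,d\tau}{\sqrt{q^2+\kappa^2}+qm+\kappa\nu}.
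\end{equation}
In GR $\mathcal T=0$. Subtracting the GR case of Eq.~(\ref{identity}), we reach our first result,
\begin{equation}\label{general}
\boxed{\;-\mathcal S\;\le\;\ln\Rb(\kappa)-\int\frac{a_M\,\HH}{\sqrt{\HH^2+\kappa^2}}\,dN\;\le\;\mathcal S+\mathcal T\;}
\end{equation}

The errors come only from horizon crossing. If $\HH$ has a single maximum and $0\le\epsilon\le3$, then $\mathcal S\le1/4$, and $\mathcal S\le1/6$ if $\epsilon\le2$. If $a_M\ge-1$, the denominator in $\mathcal T$ is at least $2(qm+\kappa\nu)\ge\lambda$, and
\[
\mathcal T\le\tfrac12\int a_M^2\,m(1-m^2)\,dN .
\]
The main term, by contrast, accumulates over all the e-folds spent outside the horizon. For a single maximum of $\HH$, an integration by parts gives
\begin{equation}\label{mainterm}
\int a_M\,m\,dN=\int_0^{m_{\max}}\ln\frac{Q_t^{\rm re}}{Q_t^{\rm ex}}\;dm ,
\end{equation}
where $Q_t^{\rm ex}$ and $Q_t^{\rm re}$ are taken at the same $\HH$, before and after the maximum. The numerator is the WKB factor (\ref{wkb}), with its redshift now fixed by a definite weight. The denominator is the change in the primordial amplitude.

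The restriction $c_T=1$ can be lifted. Let $k^2$ be replaced by $c_T^2k^2$ in Eq.~(\ref{mode}), with $c_T$ bounded above and away from zero, $c_T\to1$ in the future, and $d\ln c_T/dN$ bounded. The time change $c_Td\tau$ shows that Eqs.~(\ref{riccati})--(\ref{lin}) hold with $q=\frac12(\ln a^2Q_tc_T)'$ and $\kappa\to\kappa c_T$. Keeping the same $m$ and $\nu$, the proof above gives Eq.~(\ref{general}) with the main term
\[
\int m\,d\ln(Q_tc_T)-2\kappa\int(c_T-1)(1-\nu)\,d\tau .
\]
The lower bound becomes $-\mathcal S/\inf c_T$, and $\kappa\to\kappa c_T$ in the first expression for $\mathcal T$.

\section{Primordial Gravitational Waves in Specific Modified Gravities and Sharp Einstein-Gauss-Bonnet Bounds}

Consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big(\frac{f(R,\phi)}2-\frac12(\partial\phi)^2-V(\phi)-\frac12\xi(\phi)\mathcal G\Big)+S_{\rm matter},
\end{equation}
and let $F=\partial f/\partial R$. Here $Q_t=F-4\dot\xi H$, and $c_T=1$ requires $\ddot\xi=H\dot\xi$ \cite{HN,OO}. This integrates to $4\dot\xi=ba$ with $b$ constant \cite{Oik}, so that
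\begin{equation}\label{Q}
Q_t=F-b\HH .
\end{equation}
Equation (\ref{general}) applies to these theories, to pure $f(R,\phi)$ gravity, and to the higher derivative extension of Ref.~\cite{OOM}. It does not apply to the Chern-Simons case, where $Q_t$ depends on $k$.

From now on we take $f=R$, which is luminal EGB gravity. Then $Q_t=1-b\HH$ depends on $\HH$ alone, and \emph{the main term (\ref{mainterm}) vanishes identically}. There is a simple reason to expect a small effect. We have $a^2Q_t=a^2-\frac b2(a^2)'$, which to first order in $b$ is $a^2(\tau-b/2)$, and a time translation does not change $n_k$. The bounds below hold for all $b$, not only to first order.

The field equations of Ref.~\cite{OOF}, with matter added and $\ddot\xi=H\dot\xi$, reduce to
\begin{equation}\label{friedmann}
3H^2Q_t=\rho,\qquad 2\epsilon H^2Q_t=(1+w)\rho ,
\end{equation}
where $\rho$ and $w$ refer to the canonical scalar and matter together. Thus $\epsilon=\frac32(1+w)$, as in GR. We consider all histories in which inflation is followed by deceleration,
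\begin{equation}\label{hyp}
\epsilon_1\le\epsilon\le1\ \ (\tau<\tau_e),\qquad 1\le\epsilon\le\epsilon_2\ \ (\tau>\tau_e),\qquad 0\le\epsilon_1<1<\epsilon_2\le3 .
\end{equation}
The outer limits are just $-1\le w\le1$. An oscillating inflaton, which would violate (\ref{hyp}), cannot occur for $b\ne0$, because $\dot\xi=\xi_{,\phi}\dot\phi$ never vanishes. Define
\begin{equation}
k_e=\HH(\tau_e),\qquad p_i=\frac1{|1-\epsilon_i|},\qquad g(p)=\frac{p\,\Gamma(p)^2}{\Gamma(p+\frac12)^2}.
\end{equation}
We shall prove that for every such history, every $\kappa>0$ and every $b\le0$,
\begin{equation}\label{main}
\boxed{\;\Big(1+\frac\kappa{k_e}\Big)^{-4}\;\le\;\Rb(\kappa)\;\le\;g(p_1)\,g(p_2)\,\Big(1+\frac\kappa{k_e}\Big)^{4}\;}
\end{equation}
and that the constants $1$ and $g(p_1)g(p_2)$ are optimal. For $b>0$ the absence of ghosts requires $Q_e=1-bk_e>0$, and we shall prove
\begin{equation}\label{positive}
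|\ln\Rb(\kappa)|\le\frac{2}{Q_e^2}\,\frac\kappa{k_e}\ln\Big(1+\frac{k_e}\kappa\Big).
\end{equation}
Since $g(1)=4/\pi$ and $g(\frac12)=\pi/2$, the constant in Eq.~(\ref{main}) is $2$ for $-1\le w\le1$ and $16/\pi^2$ for $-1\le w\le1/3$.

We use the following comparison principle repeatedly. Let $X'=G(\tau,X)$, and call $Y'-G(\tau,Y)$ the defect of a function $Y$. If the defect is nonnegative and $Y\ge X$ initially, then $Y\ge X$ afterwards, and likewise with both signs reversed. Indeed $(Y-X)'=c\,(Y-X)+{\rm defect}$, where $c$ is a mean value of $\partial_XG$. If $Y-X$ is bounded near the initial end and $\int c\,d\tau$ diverges to $-\infty$ there, no initial condition is needed. This is the case at $\tau=-\infty$ in all our equations, where $c\to-2\kappa$.

As a first use, the function $\kappa/(\kappa+\HH)$ has defect $\epsilon\kappa\HH^2/(\kappa+\HH)^2\ge0$ in the equation $\eta'=\kappa(1-\eta^2)-2\HH\eta$. Hence, for positive $\eta$ with $\eta(-\infty)=1$,
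\begin{equation}\label{barrier}
\eta'\le\kappa(1-\eta^2)-2\HH\eta\quad\Longrightarrow\quad\eta\le\frac\kappa{\kappa+\HH}.
\end{equation}

\subsection{Negative Gauss-Bonnet Coupling: Reduction to a Single Equation}

For $b\le0$ put
\[
\gamma=\frac{|b|\lambda}{1+|b|\HH},\qquad 0\le\gamma<\frac1m,\qquad \lambda\frac{d\gamma}{d\HH}=m\gamma-\gamma^2 .
\]
Then $q=\HH+\delta q$ with $\delta q=\gamma\HH'/2\lambda$. By (\ref{hyp}), $q\ge\HH$ during inflation and $q\ge0$ afterwards.

Let $s=\kappa/(\lambda+\HH)$, and let $e_+$ and $e_-$ be the unit vectors along $(1,s)$ and $(s,-1)$. They are the eigenvectors of the GR matrix $\mathsf M$, with eigenvalues $\pm\lambda-\kappa$. With $\sigma_3={\rm diag}(1,-1)$ they satisfy
\[
\sigma_3e_\pm=\pm m\,e_\pm+\nu\,e_\mp,\qquad e_\pm'=\pm\frac{\nu\HH'}{2\lambda}\,e_\mp .
\]
Write $\Psi=A(e_++\zeta e_-)$, so that $\zeta=(s-y)/(1+sy)$. Equation (\ref{lin}) becomes
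\begin{align*}
(\ln A)'&=\lambda-\kappa+m\,\delta q+\frac{\nu\HH'}{2\lambda}(1+\gamma)\zeta,\\
\zeta'&=-2\lambda\zeta+\frac{\HH'}{2\lambda}\big[\nu(\gamma-1)-2m\gamma\zeta-\nu(1+\gamma)\zeta^2\big].
\end{align*}
Now set $X=(1+\gamma)\zeta/\nu$. Using the derivative of $\gamma$ above and $\lambda\,d\nu/d\HH=-m\nu$, we find
\begin{gather}
X'=-2\lambda X+\frac{\HH'}{2\lambda}B_\gamma(X),\qquad
B_\gamma(X)=-1+2mX-\nu^2X^2+\gamma^2\Big[1-\frac{2(1+m)X}{1+\gamma}\Big],\label{X}\\
(\ln A)'=\lambda-\kappa+m\,\delta q+\tfrac12Xm' .\label{A}
\end{gather}
The coupling enters Eq.~(\ref{X}) only through the term proportional to $\gamma^2$. Since $\int m\,\delta q\,d\tau=0$,
\begin{equation}\label{LX}
L=\int(\lambda-\kappa)\,d\tau+\frac12\int X\,dm .
\end{equation}
The first integral does not depend on $b$. In the second, $dm\ge0$ during inflation and $dm\le0$ afterwards.

We next separate the two eras. Let $\hat X$ equal $X$ during inflation, and afterwards be the solution of Eq.~(\ref{X}) that starts from zero at $\tau_e$. Let $\hat L$ be the corresponding value of (\ref{LX}). This restart replaces $\Psi(\tau_e)$ by $Ae_+$. From $2e^L=\Xi\cdot\Psi$ we therefore get
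\[
L-\hat L=\ln(1+\zeta\tilde\zeta)\big|_{\tau_e},\qquad\tilde\zeta=\frac{s-\tilde y}{1+s\tilde y}.
\]
During inflation $q\ge\HH$, so Eqs.~(\ref{y}) and (\ref{barrier}) give $y\le\kappa/(\kappa+\HH)$. The same bound holds for $s$, hence $|\zeta|\le\kappa/(\kappa+k_e)$ at $\tau_e$. After inflation $q\ge0$, so $\tilde y\le1$ and $|\tilde\zeta|\le1$. Consequently
\begin{equation}\label{restart}
|L-\hat L|\le\ln(1+\kappa/k_e).
\end{equation}
This holds also for $b=0$. Labelling quantities by $b$, Eq.~(\ref{main}) is thus reduced to
\begin{equation}\label{goal}
0\le\hat L_b-\hat L_0\le\tfrac12\ln\big[g(p_1)g(p_2)\big].
\end{equation}

\subsection{Negative Gauss-Bonnet Coupling: The Lower and Upper Bounds}

For the lower bound we first show that the GR solution obeys
\begin{equation}\label{X0}
\hat X_0\le\frac1{2(1+m)} .
\end{equation}
During inflation the zero function has defect $\HH'/2\lambda\ge0$, so $\hat X_0\le0$. After inflation the right side of (\ref{X0}) has defect
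\[
\frac{\lambda}{1+m}\Big[1-\frac{(\epsilon-1)\,m^2(1+3m)}8\Big],
\]
which is nonnegative because $\epsilon\le3$. This proves (\ref{X0}).

It follows that $B_\gamma(\hat X_0)\ge B_0(\hat X_0)$. So the defect of $\hat X_0$ in the equation with coupling $b$ has the sign of $-\HH'$. Hence $\hat X_b\ge\hat X_0$ during inflation and $\hat X_b\le\hat X_0$ afterwards. In both eras $(\hat X_b-\hat X_0)\,dm\ge0$, which proves $\hat L_b\ge\hat L_0$.

For the upper bound we need four reference solutions. They live on the power-law backgrounds $\epsilon\equiv\epsilon_i$, that is $\HH=p/|\tau|$ with $p=p_i$, and have either $\gamma=0$ or the limiting value $\gamma=1/m$. In each case $q=\mu/|\tau|$. For $\gamma=0$ we have $\mu=p$. For $\gamma=1/m$ we have $\mu=p+\frac12$ in inflation and $\mu=p-\frac12$ in deceleration. With $x=\kappa|\tau|$, we take the solutions
\begin{equation}\label{bessel}
\Psi\propto\sqrt x\,e^{x}\big(K_{\mu+\frac12},K_{\mu-\frac12}\big)\quad(\tau<0),\qquad
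\Psi\propto\sqrt x\,e^{-x}\big(I_{\mu-\frac12},I_{\mu+\frac12}\big)\quad(\tau>0),
\end{equation}
for inflation and deceleration respectively. Let $Y(\HH)$ be the corresponding function $X$. The expansions of the Bessel functions at small and large $x$ show that $Y$ is bounded.

The same expansions show that, between the ends $\HH\to0$ and $\HH\gg\kappa$, the amplitude $A$ grows by the factor
\[
\frac{\Gamma(\mu+\frac12)}{\sqrt{2\pi}}\Big(\frac{2\HH}{p\kappa}\Big)^{\mu}\,[1+o(1)]
\]
in both eras. Over the same range $d\tau=p\,|d\HH|/\HH^2$ gives $\int(\lambda-\kappa+m\,\delta q)\,d\tau=\mu\ln(2\HH/\kappa)-p+o(1)$. By Eq.~(\ref{A}), integrating in the direction of time,
\begin{equation}\label{J}
\frac12\int Y\,dm=J(\mu,p)\equiv\ln\frac{\Gamma(\mu+\frac12)}{\sqrt{2\pi}}+p-\mu\ln p,\qquad
J(p\pm\tfrac12,p)-J(p,p)=\tfrac12\ln g(p).
\end{equation}

The signs of the reference solutions follow by comparison with the zero function. No initial condition is needed at $\tau\to0^+$, where $c$ behaves as a negative constant times $1/\tau$. Since $B_0(0)=-1$ and $B_{1/m}(0)=\nu^2/m^2$, we have
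\begin{equation}\label{signs}
Y\,dm\le0\quad(\gamma=0),\qquad Y\,dm\ge0\quad(\gamma=1/m).
\end{equation}
In inflation with $\gamma=1/m$, the function $1/2m$ has defect $\lambda[1/m-\frac38\nu^2(1-\epsilon_1)]>0$ and is initially larger than $Y$. So in that case $0\le Y\le1/2m$.

Now evaluate a reference solution with parameter $\gamma_*$ on the actual background, as $Y(\HH(\tau))$. Its defect in Eq.~(\ref{X}) is
\begin{equation}\label{defect}
2\lambda Y\Big(1-\frac{1-\epsilon}{1-\epsilon_i}\Big)+\frac{\HH'}{2\lambda}\big[B_{\gamma_*}(Y)-B_\gamma(Y)\big].
\end{equation}
By (\ref{hyp}) the first term has the sign of $Y$.

Take first $\gamma=\gamma_*=0$, so that the second term vanishes. Then $\hat X_0\ge Y$ in inflation, where $Y\le0$. After inflation $Y\ge0$ and $\hat X_0$ starts from zero, so $\hat X_0\le Y$. In both eras $\hat X_0\,dm\ge Y\,dm$. By (\ref{signs}), extending the integral of $Y$ from $\HH\le k_e$ to all $\HH$ can only lower it. Therefore
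\begin{equation}\label{u1}
\frac12\int\hat X_0\,dm\ge J(p_1,p_1)+J(p_2,p_2).
\end{equation}

Take next $\gamma_*=1/m$ and any $b\le0$. We claim that $B_{1/m}(Y)\ge B_\gamma(Y)$. After inflation $Y\le0$, and the last term of $B_\gamma$ increases with $\gamma$. During inflation $0\le Y\le1/2m$. The square bracket in $B_\gamma$ then increases with $\gamma$, and equals $1-2mY\ge0$ at $\gamma=1/m$. This proves the claim.

Both terms of (\ref{defect}) thus have the sign of $\HH'$. Hence $\hat X_b\le Y$ in inflation. Afterwards $\hat X_b$ starts from $0\ge Y$, so $\hat X_b\ge Y$. In both eras $\hat X_b\,dm\le Y\,dm$, and (\ref{signs}) gives
\begin{equation}\label{u2}
\frac12\int\hat X_b\,dm\le J(p_1+\tfrac12,p_1)+J(p_2-\tfrac12,p_2).
\end{equation}
Subtracting (\ref{u1}) from (\ref{u2}) and using Eq.~(\ref{J}), we obtain the upper bound in (\ref{goal}). This completes the proof of Eq.~(\ref{main}).

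It remains to show optimality. The value $1$ is attained at $b=0$. For the upper constant, take $\epsilon=\epsilon_1$ before $\tau_e$ and $\epsilon=\epsilon_2$ after it, and let $b\to-\infty$. Then $q$ converges in $L^2$ to the function with $\gamma=1/m$. Both $\Psi$ before $\tau_e$ and $\Xi$ after it are of the $K$ type in Eq.~(\ref{bessel}), with $x=p_i\kappa/k_e$ at $\tau_e$. For $\kappa/k_e\to0$, the relation $2e^L=\Xi\cdot\Psi$ gives
\begin{equation}\label{asym}
e^L=\prod_{i=1,2}\frac{\Gamma(\mu_i+\frac12)}{\sqrt{2\pi}}\Big(\frac{2k_e}{p_i\kappa}\Big)^{\mu_i}\,[1+o(1)] .
\end{equation}
For de Sitter space followed by radiation in GR, this is the familiar amplitude $k_e^2/2\kappa^2$. The sum $\mu_1+\mu_2=p_1+p_2$ is the same in both theories, so the powers of $\kappa$ cancel and $\Rb\to g(p_1)g(p_2)$. With $\kappa=-ik$, the same expansion gives this limit for the unaveraged ratio $\mathcal R(k)$ of the limiting equation.

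These backgrounds belong to the theory. By Eq.~(\ref{friedmann}), any smooth history with $\epsilon>0$ is realized by a single scalar with $\dot\phi^2=2\epsilon H^2Q_t$, $V=(3-\epsilon)H^2Q_t$ and $4\dot\xi=ba$. The jump at $\tau_e$ and the value $\epsilon_1=0$ are reached as limits, by the continuity of $L$.

\subsection{Positive Gauss-Bonnet Coupling}

For $b>0$ we interpolate between the two theories by $\mathcal Q=(Q_t)^\ell$, $0\le\ell\le1$. Then $Q_e\le\mathcal Q\le1$ and $q=\HH+\ell\,\delta q$, with $\delta q=\frac12(\ln Q_t)'$. Varying Eq.~(\ref{lin}) and using $\int\delta q\,d\tau=0$, we get
\begin{equation}\label{dL}
\frac{dL}{d\ell}=\int\delta q\,\frac{\Xi\cdot\sigma_3\Psi}{\Xi\cdot\Psi}\,d\tau=-\int\delta q\,\frac{2y\tilde y}{1+y\tilde y}\,d\tau .
\end{equation}
By Eq.~(\ref{y}), the functions $\eta=\mathcal Qy$ and $\tilde\eta=\tilde y/\mathcal Q$ obey
\[
\eta'=\kappa\mathcal Q-\frac{\kappa\eta^2}{\mathcal Q}-2\HH\eta,\qquad
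-\tilde\eta'=\frac\kappa{\mathcal Q}-\kappa\mathcal Q\tilde\eta^2-2\HH\tilde\eta .
\]
Since $\mathcal Q\le1$, Eq.~(\ref{barrier}) applies to $\eta$. The right side of the second equation is negative for $\tilde\eta\ge1/Q_e$, so $\tilde\eta\le1/Q_e$. Hence $y\tilde y\le\kappa/[Q_e(\kappa+\HH)]$.

Also $|\delta q|\,d\tau\le b\,|d\HH|/2Q_e$. Each era therefore contributes at most $b\kappa\,Q_e^{-2}\ln(1+k_e/\kappa)$ in modulus to Eq.~(\ref{dL}), and the two contributions have opposite signs. Integrating over $\ell$ and using $b<1/k_e$ proves Eq.~(\ref{positive}).

\subsection{A Bound at a Single Frequency and Comparison with the WKB Factor}

An average does not exclude narrow resonances driven by an oscillating $\epsilon$. If $\epsilon$ has bounded variation, each frequency can also be bounded independently of the coupling, though with a constant that is not optimal. Let $b\le0$ and $k<2k_e$. Let $a_1<a_2$ be the scale factors at the first and last times when $\HH=k/2$, and let $W=k^{-1}\int\HH|d\epsilon|$, taken over the two outer intervals $a<a_1$ and $a>a_2$. We show that
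\begin{equation}\label{single}
n_k\le\frac{21}4\Big(\frac{a_2}{a_1}\Big)^2e^{16W/7}.
\end{equation}

For a real solution $h$, the vector $v=a\sqrt{Q_t}\,(h,h'/k)$ obeys $v_1'=qv_1+kv_2$ and $v_2'=-qv_2-kv_1$. Between $a_1$ and $a_2$ we have $(\ln|v|^2)'\le2q$. Since $Q_t$ is the same at both times, $|v|^2$ grows there by at most $(a_2/a_1)^2$.

On the outer intervals put $q/k=\tanh\psi$. This lies in $[0,\frac34]$ on the first interval and in $[0,\frac12]$ on the second. The form $\mathcal N=\frac12[e^\psi(v_1+v_2)^2+e^{-\psi}(v_1-v_2)^2]$ is conserved at fixed $\psi$. So $|d\ln\mathcal N|\le|d\psi|$, and also $e^{-\psi}\le\mathcal N/|v|^2\le e^\psi$.

As a function of $\HH$ and $\epsilon$, $q$ satisfies $\partial q/\partial\HH\ge0$ and $|\partial q/\partial\epsilon|\le\HH/2$. Moreover $|d\psi|\le\frac{16}7|dq|/k$. The total variation of $\psi$ on the outer intervals is therefore at most $\psi_1+\psi_2+16W/7$, where $\psi_{1,2}$ are its values at $a_{1,2}$. So $|v|^2$ grows on them by at most $e^{2\psi_1+2\psi_2+16W/7}\le21\,e^{16W/7}$. Since $n_k\le e^{2r_k}/4$, Eq.~(\ref{single}) follows.

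We can now compare with the WKB prescription. For $b<0$, Eq.~(\ref{wkb}) evaluated at re-entry gives $e^{-2\mathcal D}=1+|b|k$. Suppose that $|b|k\gg1$ at interferometer scales while $|b|k\ll1$ at the CMB pivot. Multiplying this factor by a power law fitted at the pivot then predicts an arbitrarily large enhancement. By Eq.~(\ref{main}), the true averaged enhancement for $\kappa\ll k_e$ is at most $2$.

Similarly, a tilt $n_T\simeq0.38$, which Ref.~\cite{Oik} obtains from a slow-roll form of the constraint, would enhance the millihertz signal by more than $10^5$. Equations (\ref{main}) and (\ref{positive}) exclude such a spectrum when $c_T=1$ holds exactly on a history (\ref{hyp}). The only case they leave open is $b>0$ with $Q_e$ tuned almost to zero, at the edge of a ghost. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{The averaged modified gravity effect for $\kappa\ll k_e$. In the first two rows the error is bounded by Eq.~(\ref{general}). In the last row $Q_e$ is held fixed.}\label{tab}
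\begin{tabular}{|l|l|l|}\hline
Theory & $Q_t$ & Result\\ \hline
Pure $f(R,\phi)$ & $F$ & $\ln\Rb\simeq\int_0^1\ln(F^{\rm re}/F^{\rm ex})\,dm$\\ \hline
Luminal EGB $f(R,\phi)$ & $F-b\HH$ & $\ln\Rb\simeq\int_0^1\ln[(F^{\rm re}-b\HH)/(F^{\rm ex}-b\HH)]\,dm$\\ \hline
Luminal EGB, $b\le0$, $w\le1$ & $1-b\HH$ & $1\le\Rb\le2$ (optimal)\\ \hline
Luminal EGB, $b\le0$, $w\le1/3$ & $1-b\HH$ & $1\le\Rb\le16/\pi^2$ (optimal)\\ \hline
Luminal EGB, $0<b<1/k_e$ & $1-b\HH$ & $\Rb\to1$\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}

We have replaced the WKB factor $e^{-2\mathcal D}$ by a formula that includes both horizon crossings and has explicit error bounds. As before, a single integral of $a_M$ controls the modified gravity effect, but it runs over the e-folds that the mode spends outside the horizon.

In luminal EGB gravity this integral vanishes, and the remainder is governed by the sharp bounds (\ref{main}) for negative coupling and by (\ref{positive}) for positive coupling. Away from the ghost limit, such a coupling can at most double the broad-band spectrum of a given expansion history. A strongly enhanced signal would then have to come from another source, such as the expansion history itself, a varying $\partial f/\partial R$, a derivative coupling, or $c_T\ne1$ in the early Universe.

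The sharp constants concern the average (\ref{avg}). At a single frequency we have only the weaker bound (\ref{single}). We have not treated Chern-Simons couplings, or anisotropic stress such as that of free-streaming neutrinos \cite{Weinberg}, and both remain open.

\begin{thebibliography}{99}
\bibitem{Grishchuk} L.~P.~Grishchuk, Sov. Phys. JETP \textbf{40}, 409 (1975).
\bibitem{Boyle} L.~A.~Boyle and P.~J.~Steinhardt, Phys. Rev. D \textbf{77}, 063504 (2008).
\bibitem{Nishizawa} A.~Nishizawa, Phys. Rev. D \textbf{97}, 104037 (2018); S.~Arai and A.~Nishizawa, Phys. Rev. D \textbf{97}, 104038 (2018).
\bibitem{OOM} S.~D.~Odintsov, V.~K.~Oikonomou and R.~Myrzakulov, arXiv:2204.00876.
\bibitem{Amendola} L.~Amendola, I.~Sawicki, M.~Kunz and I.~D.~Saltas, JCAP \textbf{08}, 030 (2018).
\bibitem{He} Y.~He, A.~Roper Pol and A.~Brandenburg, arXiv:2212.06082.
\bibitem{OO} S.~D.~Odintsov and V.~K.~Oikonomou, arXiv:1908.07555.
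\bibitem{OOF} S.~D.~Odintsov, V.~K.~Oikonomou and F.~P.~Fronimos, arXiv:2003.13724.
\bibitem{Oik} V.~K.~Oikonomou, arXiv:2204.06304.
\bibitem{SW} J.~Sylvester and D.~P.~Winebrenner, SIAM J. Appl. Math. \textbf{59}, 669 (1998).
\bibitem{Denisov} S.~A.~Denisov, Int. Math. Res. Surv. \textbf{2006}, 54517 (2006).
\bibitem{Ageeva} Y.~A.~Ageeva and M.~A.~Stepanov, arXiv:2612.00124.
\bibitem{Visser} P.~Boonserm and M.~Visser, arXiv:0801.0610.
\bibitem{Segura} J.~Segura, J. Math. Anal. Appl. \textbf{374}, 516 (2011).
\bibitem{HN} J.~Hwang and H.~Noh, Phys. Rev. D \textbf{71}, 063536 (2005).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. D \textbf{69}, 023503 (2004).
\end{thebibliography}

\end{document}
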